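\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bL{\mathbb{L}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bw{\mathbf{w}}
\newcommand\brho{\boldsymbol{\rho}}
\newcommand\ee{\mathrm{e}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[One derivative per order]{Accelerated splitting-up for degenerate
parabolic equations with one derivative per order of accuracy}
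\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem
$$
D_tu=\sum_{r=1}^{d_1}(L_ru+f_r)\quad\text{in }(0,T]\times\bR^d,
\qquad u(0)=u_0,
$$
with second order, possibly degenerate, elliptic operators $L_r$ is
approximated by the splitting-up method with step $\delta$. Gy\"ongy and
Krylov expanded the error in powers of $\delta$, with a remainder of order
$\delta^{k+1}$ in $W^m_p$, assuming that the initial value, the free terms
and the coefficients have $m+4k+4$ derivatives. We obtain the expansion
with $m+k+1$ derivatives of the initial value, $m+2k+1$ of the free terms
and $\max\{m+2k+2,3\}$ of the coefficients, for all $p\geq2$ and arbitrary
degeneracy. The first of these numbers is optimal, and the second is within
one of the optimum. The proof combines an exact commutator formula for the
remainder with an energy estimate in which the commutators are absorbed by
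the dissipation. Time dependent coefficients are also considered.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the amount of smoothness needed to accelerate
splitting-up approximations of the Cauchy problem
\begin{equation}\label{cauchy}
D_tu(t,x)=Lu(t,x)+f(x),\quad (t,x)\in(0,T]\times\bR^d,\qquad u(0)=u_0,
\end{equation}
where
$$
L=\sum_{r=1}^{d_1}L_r,\qquad f=\sum_{r=1}^{d_1}f_r,\qquad
L_r=a_r^{ij}(x)D_{ij}+b_r^i(x)D_i+c_r(x).
$$
The symmetric matrices $a_r=(a_r^{ij})$ are only supposed to be
nonnegative, so that they may degenerate in any manner.

Write $\bS^{(r)}_t\varphi$ for the value at time $t$ of the solution of
$D_tv=L_rv+f_r$, $v(0)=\varphi$. For an integer $n\geq1$ put $\delta=T/n$,
$t_i=i\delta$ and $T_n=\{t_0,\dots,t_n\}$. The splitting-up approximation is
\begin{equation}\label{scheme}
u_n(t_i)=\big(\bS^{(d_1)}_\delta\cdots\bS^{(1)}_\delta\big)^iu_0,
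\qquad i=0,\dots,n.
\end{equation}
It is of first order. Compositions of order three or more involve steps
backward in time \cite{Sh}, which parabolic equations do not allow.
Gy\"ongy and Krylov \cite{GK05} got round this obstacle by proving that
\begin{equation}\label{intro-exp}
u_n=u+\delta u^{(1)}+\dots+\delta^ku^{(k)}+O(\delta^{k+1})
\quad\text{in }W^m_p,\quad p\geq2,
\end{equation}
with $u^{(j)}$ independent of $n$. Richardson's extrapolation then gives a
method of order $k+1$. Their main result, Theorem 2.1 of \cite{GK05}, asks
for $m+4k+4$ derivatives of $u_0$, of the $f_r$ and of the coefficients.
Thus each power of $\delta$ costs four derivatives. For $k=0$ and $p=2$ it
was known that $m+3$ derivatives suffice \cite{GK03}. An abstract form of
the method, which also covers systems and nonlinear ODEs, is given in
\cite{GK06}.

Several other approaches are available. Hansen and Ostermann \cite{HO}
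showed that a stable splitting method keeps its classical order $q$ if all
products of $q+1$ of the operators can be applied to the solution. For
second order operators this means $2q+2$ derivatives. Schemes of arbitrary
order for degenerate diffusions are constructed in \cite{OTV} and
\cite{AB}. They are analysed in uniform norms by Taylor expansions in time,
which use at least two derivatives per order. For matrices, bounds in terms
of nested commutators are proved in \cite{CS} for product formulas, and in
\cite{AAT} and \cite{WZ} for their extrapolations. In our setting
$[L_r,L_q]$ has order three, so counting the orders of commutators would
lead to three derivatives for each power of $\delta$.

Better results are known under additional structure. One derivative per
order suffices when the Laplacian is split from a smooth potential; see
Jahnke and Lubich \cite{JL} and, for Schr\"odinger equations and high
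orders, Thalhammer \cite{Th}. For two nonnegative self-adjoint operators
with self-adjoint sum, first order convergence holds even in the operator
norm \cite{ITTZ}. Recently Koudjinan \cite{Ko} obtained order $2q$ in $L_2$
for data in $H^{2q+\varepsilon}$, by extrapolating a centered difference
scheme for a uniformly parabolic equation on the line. His proof uses the
smoothing property of analytic semigroups, which \eqref{cauchy} need not
have.

We show that no additional structure is needed for the rate of one
derivative per order. Our main result, Theorem \ref{main}, says that
\eqref{intro-exp} holds with the following numbers of derivatives.
\begin{center}
\medskip
\begin{tabular}{l|ccc}
 & $u_0$ & $f_r$ & coefficients\\ \hline
\cite[Theorem 2.1]{GK05} & $m+4k+4$ & $m+4k+4$ & $m+4k+4$\\
Theorem \ref{main} & $m+k+1$ & $m+2k+1$ & $\max\{m+2k+2,3\}$
\end{tabular}
\medskip
\end{center}
For instance, the plain method \eqref{scheme} has order one in $L_p$ for
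data in $W^1_p$. We have not found even this case in the literature.
Theorem \ref{sharp} shows that $m+k+1$ cannot be lowered, whatever
extrapolation weights are used, and that the free terms must have at least
$m+2k$ derivatives. We do not close the remaining gap of one derivative for
the free terms, and we make no claim of optimality for the coefficients.

The proof starts from an idea of \cite{GK03} and \cite{GK05}: on the grid,
$u_n$ coincides with the solution of a single equation whose coefficients
oscillate in time. We deform this equation into \eqref{cauchy} by means of
a parameter $\lambda\in[0,1]$. The deformation is in the spirit of Lie
transforms \cite{De} and of continuous averaging \cite{TZ}, but we never
solve an equation driven by its generator, since such an equation may be
ill posed. The outcome is an exact formula for the remainder, as an
integral over $\lambda$ of a component of the solution of a finite
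triangular system. The equations of the system are coupled only through
commutators of the $L_r$.

The second ingredient is the structure of these commutators. A commutator
of $j+1$ operators has order $j+2$. We show that two of its derivatives
always come with factors $a_r^{1/2}$, and that it can be put in a
divergence form suitable for $L_p$ estimates. These two derivatives are
paid for by the dissipation, and only $j$ are lost. Here we build on the
Lipschitz continuity of $a_r^{1/2}$, due to Freidlin \cite{Fr} and to
Phillips and Sarason \cite{PS}, and on Oleinik's inequality \cite{OR}. The
resulting estimate blows up at the end $\lambda=0$ of the deformation, but
only like $\lambda^{-1/2}$, which is integrable.

The results for time independent data are stated in Section
\ref{sec-results}. Section \ref{sec-aux} contains the analysis of
commutators and the energy estimate. The expansion is proved in Section
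\ref{sec-proof} and the lower bounds in Section \ref{sec-sharp}. Time
dependent data are treated in Section \ref{sec-time}.

We end the introduction with notation. Integers $d\geq1$, $d_1\geq2$,
$m\geq0$, $k\geq0$ and numbers $p\in[2,\infty)$, $K,T\in(0,\infty)$ are
fixed. We write $D_t=\partial/\partial t$, $D_i=\partial/\partial x^i$,
$D_{ij}=D_iD_j$, and $Dg$ for the gradient of $g$ in $x$. The letter
$\alpha$ stands for a multi-index. The norm in the Sobolev space
$W^s_p=W^s_p(\bR^d)$ is $\|\cdot\|_{s,p}$, and
$W^\infty_p=\bigcap_sW^s_p$. Repeated coordinate indices are summed; other
indices are not. Unless stated otherwise, $r,q,q'$ range over
$1,\dots,d_1$, and $N$ denotes constants depending only on
$d,d_1,m,k,p,K,T$.

\section{Formulation of the main results. Time independent coefficients}
\label{sec-results}

We use the notion of solution from \cite{GK05}.

\begin{definition}
A solution of $D_tu=a^{ij}D_{ij}u+b^iD_iu+cu+f$, $u(0)=u_0$, is a weakly
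continuous function $u:[0,T]\to W^1_p$ such that
\begin{multline*}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big\{-(a^{ij}D_iu,D_j\varphi)\\
+((b^i-D_ja^{ij})D_iu+cu+f,\varphi)\big\}\,ds
\end{multline*}
for $t\in[0,T]$ and $\varphi\in C_0^\infty(\bR^d)$, where
$(g,\varphi)=\int g\varphi\,dx$.
\end{definition}

Put
$$
l=\max\{m+2k+2,\,3\}.
$$

\begin{assumption}\label{A1}
The matrices $a_r(x)$ are symmetric and nonnegative for all $x\in\bR^d$.
\end{assumption}

\begin{assumption}\label{A2}
(i) The functions $a_r^{ij}$, $b_r^i$, $c_r$ and their derivatives up to
order $l$ are bounded in absolute value by $K$.

(ii) We have $u_0\in W^{m+k+1}_p$ and $f_r\in W^{m+2k+1}_p$. We set
$$
\cK=\|u_0\|_{m+k+1,p}+\sum_r\|f_r\|_{m+2k+1,p}.
$$
\end{assumption}

Under these assumptions $u$ and $u_n$ are well defined, by Theorem
\ref{solv} below. Here is our main result.

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2} there are weakly continuous
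functions $u^{(j)}:[0,T]\to W^{m+k+1-j}_p$, $j=1,\dots,k$, not depending on
$n$, such that for every $n\geq1$ and $t\in T_n$
\begin{equation}\label{expansion}
u_n(t)=u(t)+\sum_{j=1}^k\delta^ju^{(j)}(t)+R^{(k)}_n(t),
\end{equation}
where
\begin{equation}\label{bounds}
\max_{t\in T_n}\|R^{(k)}_n(t)\|_{m,p}\leq N\cK\delta^{k+1},\qquad
\sup_{t\leq T}\|u^{(j)}(t)\|_{m+k+1-j,p}\leq N\cK .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec-proof}. Acceleration follows from it just
as in \cite{GK05}. Let $\omega_0,\dots,\omega_k$ solve the Vandermonde
system
$$
\sum_{j=0}^k\omega_j=1,\qquad
\sum_{j=0}^k2^{-ij}\omega_j=0,\quad i=1,\dots,k,
$$
and put $v_n=\sum_{j=0}^k\omega_ju_{2^jn}$ on $T_n$.

\begin{theorem}\label{accel}
Under Assumptions \ref{A1} and \ref{A2}, for every $n\geq1$,
\begin{equation}\label{accel-est}
\max_{t\in T_n}\|v_n(t)-u(t)\|_{m,p}\leq N\cK\delta^{k+1}.
\end{equation}
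\end{theorem}

\begin{proof}
Use \eqref{expansion} with $2^jn$ in place of $n$. By the choice of the
weights, $v_n-u=\sum_j\omega_jR^{(k)}_{2^jn}$ on $T_n$, and \eqref{bounds}
applies.
\end{proof}

The next theorem limits any further improvement.

\begin{theorem}\label{sharp}
Let $d=1$, $d_1=2$, $T=1$. Take integers $s,J\geq0$ and arbitrary real
numbers $\omega_0,\dots,\omega_J$, and put
$$
E_n=\Big\|\sum_{j=0}^J\omega_ju_{2^jn}(1)-u(1)\Big\|_{m,p}.
$$
There is $c>0$ such that the following holds for all large $n$.

(i) Let $L_1=D_1$, $L_2=b(x)D_1$ and $f_1=f_2=0$, where
$b\in C_0^\infty(\bR)$ and $b(x)=x$ for $|x|\leq3$. Then
$E_n\geq c\,\delta^s\|u_0\|_{m+s,p}$ for some nonzero $u_0\in W^\infty_p$
depending on $n$.

(ii) Let $L_1=D_{11}$, $L_2=0$, $f_1=0$ and $u_0=0$. Then
$E_n\geq c\,\delta^{1+s/2}\|f_2\|_{m+s,p}$ for some nonzero
$f_2\in W^\infty_p$ depending on $n$.
\end{theorem}

Consequently \eqref{accel-est}, and with it Theorem \ref{main}, becomes
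false if in the definition of $\cK$ the index $m+k+1$ is decreased, or if
the index $m+2k+1$ is replaced by one smaller than $m+2k$. This is so even
for infinitely smooth coefficients.

\section{Auxiliary results}\label{sec-aux}

The only result on parabolic equations that we quote is the following one;
see \cite[Theorem 3.1]{GK05}.

\begin{theorem}\label{solv}
Let $s\geq1$ be an integer and let $a^{ij},b^i,c$ be measurable functions
of $(t,x)$, with $(a^{ij})$ nonnegative. Suppose that they and their
derivatives in $x$ up to order $\max\{s,2\}$ are bounded by a constant
$K'$. Let $u_0\in W^s_p$ and $f\in L_p([0,T],W^s_p)$. Then the problem
$D_tu=a^{ij}D_{ij}u+b^iD_iu+cu+f$, $u(0)=u_0$, has a unique solution. It is
weakly continuous in $W^s_p$, and
$$
\sup_{t\leq T}\|u(t)\|^p_{s,p}\leq N(d,s,p,K',T)
\Big(\|u_0\|^p_{s,p}+\int_0^T\|f(t)\|^p_{s,p}\,dt\Big).
$$
\end{theorem}

For the rest of this section Assumptions \ref{A1} and \ref{A2} are in
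force, together with the following one, which will be removed at the end of
Section \ref{sec-proof}.

\begin{assumption}\label{A3}
All derivatives of the coefficients are bounded, $u_0,f_r\in W^\infty_p$,
and $a_r\geq\varepsilon I$ for some $\varepsilon>0$.
\end{assumption}

This assumption serves only to justify computations. The constants $N$ do
not depend on the quantities appearing in it.

Let $\sigma_r=a_r^{1/2}$ be the symmetric positive square root, which is
now smooth with bounded derivatives. For $g\in W^\infty_p$ define the
following functions of $x$:
$$
|g|_s=\Big(\sum_{|\alpha|\leq s}|D^\alpha g|^2\Big)^{1/2},\qquad
[g]_{r,s}=\Big(\sum_{|\alpha|\leq s}|\sigma_rDD^\alpha g|^2\Big)^{1/2}.
$$
Denote by $\cZ_r$ the family of operators
$$
X_{r\nu}=a_r^{\nu j}D_j,\qquad Y_{r\nu}=(D_\nu a_r^{ij})D_{ij},
\qquad\nu=1,\dots,d,
$$
and put $|X_{r\nu}|=1$, $|Y_{r\nu}|=2$. The vector fields $F$ and the
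functions $h$ in the representations below all belong to $W^\infty_p$.

\begin{lemma}\label{root}
Let $Z\in\cZ_r$ and $g\in W^\infty_p$. Then
\begin{equation}\label{Zright}
|Zg|\leq N[g]_{r,|Z|-1},
\end{equation}
and there are $F$ and $h$ such that
\begin{equation}\label{Zleft}
Zg=\dv(\sigma_rF)+h,\qquad |F|+|h|\leq N|g|_{|Z|-1}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $r$ and first show that for all $\nu,\nu'$
\begin{equation}\label{sigma}
|D_\nu\sigma|\leq N,\qquad |\sigma D_{\nu\nu'}\sigma|\leq N.
\end{equation}
The first bound is classical (\cite{Fr}, \cite{PS}); we recall its proof,
because the second comes from the same computation. A nonnegative function
$\psi\in C^2(\bR)$ satisfies $|\psi'|^2\leq2\psi\sup|\psi''|$. Hence
$$
|(D_\nu a^{ij})\xi_i\xi_j|\leq N|\xi|\,|\sigma\xi|,\qquad\xi\in\bR^d.
$$
Fix $x$, and write matrices in an orthonormal basis of eigenvectors of
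$\sigma(x)$, with eigenvalues $\eta_1,\dots,\eta_d>0$. Taking for $\xi$
sums and differences of basis vectors we get
$|(D_\nu a)_{ij}|\leq N(\eta_i+\eta_j)$ at $x$. Differentiation of
$\sigma^2=a$ gives at $x$, without summation,
\begin{align*}
(\eta_i+\eta_j)(D_\nu\sigma)_{ij}&=(D_\nu a)_{ij},\\
(\eta_i+\eta_j)(D_{\nu\nu'}\sigma)_{ij}
&=(D_{\nu\nu'}a-D_\nu\sigma D_{\nu'}\sigma-D_{\nu'}\sigma D_\nu\sigma)_{ij}.
\end{align*}
The first line bounds $D_\nu\sigma$. The second then bounds
$\eta_i(D_{\nu\nu'}\sigma)_{ij}$, and these are the entries of
$\sigma D_{\nu\nu'}\sigma$. This proves \eqref{sigma}.

For $Z=X_\nu$ inequality \eqref{Zright} is clear, and \eqref{Zleft} follows
from $X_\nu g=D_j(a^{j\nu}g)-(D_ja^{j\nu})g$. For $Z=Y_\nu$ put
$\Theta=\sigma D_\nu\sigma$. As $D_\nu a=\Theta+\Theta^*$, we have
$$
Y_\nu g=2\Theta^{ij}D_{ij}g=2(D_\nu\sigma)^{ij}(\sigma DD_jg)^i,
$$
which gives \eqref{Zright}, that is, Oleinik's inequality. Moreover,
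$$
Y_\nu g=2\dv\big(\sigma(D_\nu\sigma)Dg\big)-2(D_i\Theta^{ij})D_jg .
$$
The first derivatives of $\Theta$ are bounded by $N$, owing to
\eqref{sigma}, and \eqref{Zleft} follows.
\end{proof}

We turn to commutators. For a word $\gamma$ in the letters $1,\dots,d_1$,
of length $|\gamma|\geq1$, define $L_\gamma$ and $f_\gamma$ recursively,
starting from $L_r$ and $f_r$, by
\begin{equation}\label{words}
L_{r\gamma}=[L_r,L_\gamma]=L_rL_\gamma-L_\gamma L_r,\qquad
f_{r\gamma}=L_rf_\gamma-L_\gamma f_r.
\end{equation}

To describe these operators we need some classes which record both the
order and the number of derivatives falling on the coefficients. Let
$\cP_e$ be the set of real polynomials in $a_r^{ij},b_r^i,c_r$ and their
derivatives up to order $e$. Let $\cD^{s,e}$ be the set of operators
$$
P=\sum_{|\alpha|\leq s}p_\alpha D^\alpha,\qquad
p_\alpha\in\cP_{e+s-|\alpha|}.
$$
The \emph{symbol} of $P\in\cD^{s,e}$ is
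$\sum_{|\alpha|=s}p_\alpha\xi^\alpha$. We call $P$ \emph{homogeneous} if
$p_\alpha=0$ for $|\alpha|<s$. In computations with these classes the
coefficients of the $L_r$ and their derivatives are treated as
indeterminates. The polynomials that arise are therefore universal, and
those which lie in $\cP_l$ are bounded by $N$.

If $P\in\cD^{s,e}$ and $P'\in\cD^{s',e}$ have symbols $\pi$ and $\pi'$,
then Leibniz's rule shows that
\begin{itemize}
\item $PP'\in\cD^{s+s',e}$, with symbol $\pi\pi'$;
\item the formal adjoint $P^*$ is in $\cD^{s,e}$, with symbol $(-1)^s\pi$;
\item $\pi=0$ if and only if $P\in\cD^{s-1,e+1}$;
\item $[P,P']\in\cD^{s+s'-1,e+1}$, with symbol
$\pi_{\xi_\nu}\pi'_{x^\nu}-\pi_{x^\nu}\pi'_{\xi_\nu}$.
\end{itemize}

For $s,e\geq1$ let $\cI_r^{s,e}$ be the set of $P\in\cD^{s,e}$ whose symbol
has the form
$$
\sum_{Z\in\cZ_r,\ |Z|\leq s}\pi_Z\,\pi'_Z ,
$$
where $\pi_Z$ is the symbol of $Z$, and $\pi'_Z$ is a form of degree
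$s-|Z|$ in $\xi$ with coefficients in $\cP_e$. This class is closed under
taking adjoints. The derivatives of $a_r^{ij}\xi_i\xi_j$ in $\xi_\nu$ and
$x^\nu$ are the symbols of $2X_{r\nu}$ and $Y_{r\nu}$. So the rules above
give
\begin{equation}\label{ideal}
\begin{gathered}
\cD^{s-1,e+1}\subset\cI_r^{s,e},\qquad
\cD^{s',e}\cI_r^{s,e}\cup\cI_r^{s,e}\cD^{s',e}\subset\cI_r^{s+s',e},\\
[L_r,\cD^{s,e}]\subset\cI_r^{s+1,e+1}.
\end{gathered}
\end{equation}
The last inclusion also holds for $A_r:=D_ia_r^{ij}D_j$ in place of $L_r$.

Finally, for $s\geq2$ let $\cJ_r^{s,e}$ be the set of finite sums of
operators of two kinds:
\begin{itemize}
\item[(a)] elements of $\cI_q^{s-1,e+1}$, with any $q$;
\item[(b)] products $P_1P_2$, where $P_1\in\cI_q^{s_1,e}$,
$P_2\in\cI_{q'}^{s_2,e}$, $s_1+s_2=s$, and at least one of $q,q'$ equals
$r$.
\end{itemize}

\begin{lemma}\label{algebra}
If $|\gamma|=e\geq1$, then
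$D^\alpha L_{r\gamma}\in\cJ_r^{|\alpha|+e+2,e}$ for every $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{ideal} it suffices to consider $\alpha=0$. We use induction on
$e$.

Let $\gamma=q$. Write $L_r=A_r+B_r$ with $B_r\in\cD^{1,1}$. By
\eqref{ideal}, the commutators $[A_r,B_q]$, $[B_r,A_q]$ and $[B_r,B_q]$
belong to $\cI_r^{2,2}+\cI_q^{2,2}\subset\cJ_r^{3,1}$. To deal with
$[A_r,A_q]$ put
$$
W=X_{r\nu}Y_{q\nu}-X_{q\nu}Y_{r\nu}.
$$
Both $W$ and $W^*$ are in $\cJ_r^{3,1}$. The operators $[A_r,A_q]$ and
$W-W^*$ have the same symbol in $\cD^{3,1}$, so their difference $E$ is in
$\cD^{2,2}$. Since $A_r$ and $A_q$ are formally self-adjoint, $E^*=-E$. On
the other hand, $E$ and $E^*$ have the same symbol in $\cD^{2,2}$. This
symbol must vanish, and so $E\in\cI_r^{2,2}$. The case $e=1$ is proved.

For the induction step we check that
$[L_r,\cJ_{r'}^{s,e}]\subset\cJ_r^{s+1,e+1}$ for all $r,r'$. For operators
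of kind (a) this follows from the last inclusion in \eqref{ideal}. For kind
(b) it follows from that inclusion and the identity
$[L_r,P_1P_2]=[L_r,P_1]P_2+P_1[L_r,P_2]$.
\end{proof}

\begin{proposition}\label{structure}
Let $1\leq|\gamma|\leq k+1$ and $s:=|\alpha|+|\gamma|\leq m+k+1$.

(i) For $g\in W^\infty_p$ we have
$D^\alpha L_{r\gamma}g=\sum_q\dv(\sigma_qF_q)+h$, where
$$
|F_r|+|h|\leq N\Big(\sum_q[g]_{q,s}+|g|_s\Big),\qquad
|F_q|\leq N\big([g]_{r,s}+|g|_s\big)\quad\text{for }q\neq r.
$$

(ii) We have $D^\alpha f_{r\gamma}=\sum_q\dv(\sigma_qF_q)+h$, where
$$
\sum_q|F_q|+|h|\leq N\sum_q|f_q|_{m+2k+1}.
$$
\end{proposition}

\begin{proof}
Put $e=|\gamma|$. We claim that $D^\alpha L_{r\gamma}$ is a finite sum
\begin{equation}\label{normal}
D^\alpha L_{r\gamma}=\sum ZP+\sum P'+E,
\end{equation}
where in each product $Z\in\cZ_q$, $P\in\cI_{q'}^{s+2-|Z|,e}$ and
$r\in\{q,q'\}$, each $P'$ lies in one of the classes $\cI_q^{s+1,e+1}$, all
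$P$ and $P'$ are homogeneous, and $E$ has order at most $s$.

By Lemma \ref{algebra}, $D^\alpha L_{r\gamma}\in\cJ_r^{s+2,e}$. Take one of
its terms $P_1P_2$ of kind (b). By definition,
$$
P_1=\sum_{Z\in\cZ_q,\ |Z|\leq s_1}ZS_Z+S,\qquad S_Z\in\cD^{s_1-|Z|,e},\quad
S\in\cD^{s_1-1,e+1}.
$$
Write $S_ZP_2=P_Z+S'_Z$, where $P_Z\in\cI_{q'}^{s+2-|Z|,e}$ is homogeneous
and $S'_Z\in\cD^{s+1-|Z|,e+1}$. Then
$$
P_1P_2-\sum_ZZP_Z=\sum_ZZS'_Z+SP_2\in\cI_q^{s+1,e+1}+\cI_{q'}^{s+1,e+1}.
$$
Thus, apart from products $ZP$, only terms of kind (a) remain. Moving their
lower order parts into $E$ we get \eqref{normal}.

The operator $L_{r\gamma}$ is a linear combination of products of $e+1$ of
the $L_q$. Hence all coefficients of $D^\alpha L_{r\gamma}$ are in
$\cP_{|\alpha|+2e}$. Since $P$ and $P'$ are homogeneous, the coefficients
of $ZP$ and $P'$ are in $\cP_{e+2}$. Now
$$
|\alpha|+2e\leq m+2k+2\leq l,\qquad e+2\leq k+3\leq l.
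$$
So the coefficients of $E$ are in $\cP_l$, and $|Eg|\leq N|g|_s$.

A homogeneous operator in $\cI_q^{s'+1,e'}$ is a combination of the
operators $ZD^{\alpha'}$, $Z\in\cZ_q$, $|\alpha'|=s'+1-|Z|$, with
coefficients in $\cP_{e'}$. If $e'\leq l$, then by \eqref{Zright} its value
on $g$ is bounded by $N[g]_{q,s'}$. In particular
$|P'g|\leq N[g]_{q,s}$. For a product $ZP$ we obtain
$$
|Pg|_{|Z|-1}\leq N\big([g]_{q',s}+|g|_s\big).
$$
Indeed, for $|Z|=1$ this is the bound just stated. For $|Z|=2$ the operator
$P$ has order $s$, so $Pg$ and $[D_i,P]g$ are bounded by $N|g|_s$, while
$|PD_ig|\leq N[D_ig]_{q',s-1}\leq N[g]_{q',s}$. Now \eqref{Zleft} yields
$$
ZPg=\dv(\sigma_qF)+h,\qquad |F|+|h|\leq N\big([g]_{q',s}+|g|_s\big).
$$
If $q\neq r$, then $q'=r$. This proves (i).

The function $f_{r\gamma}$ is a linear combination of functions $L_qg$,
where $g$ is obtained by applying $e-1$ of the operators
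$L_1,\dots,L_{d_1}$ to some $f_{q'}$. We have
$D^\alpha L_qg=\dv(a_qDD^\alpha g)+h$ with $|h|\leq N|g|_{|\alpha|+1}$.
Since $|g|_{|\alpha|+1}\leq N|f_{q'}|_{|\alpha|+2e-1}$ and
$|\alpha|+2e-1\leq m+2k+1$, assertion (ii) follows.
\end{proof}

We can now prove the energy estimate. Call a function
$y:[0,T]\to W^\infty_p$ \emph{regular} if it is Lipschitz continuous in
every $W^s_p$.

\begin{proposition}\label{energy}
Let $\lambda\in(0,1]$, and let $\mu_r(t)$ be measurable functions with
$\lambda\leq\mu_r\leq d_1+1$. Let $s_0,\dots,s_J$ be integers in
$[0,m+k+1]$, and let regular functions $y_0,\dots,y_J$ satisfy, for almost
all $t$,
\begin{equation}\label{triangular}
D_ty_i=\sum_r\mu_rL_ry_i
+\sum_{i'<i}\sum_{r,\gamma}\zeta_{ii'}^{r\gamma}(t)L_{r\gamma}y_{i'}+g_i .
\end{equation}
Here $\gamma$ runs over the words with
$1\leq|\gamma|\leq\min\{k+1,s_{i'}-s_i\}$, and
\begin{equation}\label{coupling}
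|\zeta_{ii'}^{r\gamma}|\leq K_1\sqrt{\lambda\mu_r}.
\end{equation}
Suppose that there is a function $\phi(t,x)$ such that each $D^\alpha g_i$
with $|\alpha|\leq s_i$ can be written as
\begin{equation}\label{forcing}
D^\alpha g_i=\sqrt\lambda\sum_q\dv(\sigma_qF_q)+h,\qquad
\sum_q|F_q|+|h|\leq\phi.
\end{equation}
Then
$$
\sup_{t\leq T}\sum_i\|y_i(t)\|_{s_i,p}\leq
N\Big(\sum_i\|y_i(0)\|_{s_i,p}+\sup_{t\leq T}\|\phi(t)\|_{0,p}\Big),
$$
where $N$ may also depend on $J$ and $K_1$, but not on $\lambda$.
\end{proposition}

\begin{proof}
Take $\kappa\in(0,1]$, to be fixed at the end; until then the constants do
not depend on it. Let $U$ be the vector with components
$\kappa^iD^\alpha y_i$, where $0\leq i\leq J$ and $|\alpha|\leq s_i$. Put
$$
\Gamma^2=\sum_r\mu_r|\sigma_rDU|^2
=\sum_r\sum_i\mu_r\kappa^{2i}[y_i]^2_{r,s_i}.
$$
We claim that, componentwise,
\begin{equation}\label{U}
D_tU=\sum_r\mu_rL_rU+\sum_q\sqrt{\mu_q}\,\dv(\sigma_q\tilde F_q)+\tilde h,
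\end{equation}
where
\begin{equation}\label{Fh}
|\tilde F_q|\leq N(\kappa\Gamma+|U|+\phi),\qquad
|\tilde h|\leq N(\Gamma+|U|+\phi).
\end{equation}

To see this, apply $\kappa^iD^\alpha$ to \eqref{triangular}. The commutator
$[D^\alpha,L_r]$ is a sum of operators $Y_{r\nu}D^{\alpha'}$ with
$|\alpha'|=|\alpha|-1$ and of an operator of order at most $|\alpha|$ with
coefficients in $\cP_l$. By \eqref{Zright},
$$
\kappa^i\mu_r\big|[D^\alpha,L_r]y_i\big|\leq N(\Gamma+|U|),
$$
and we put this term into $\tilde h$. The term $\kappa^iD^\alpha g_i$ has
the required form, since $\lambda\leq\mu_q$.

It remains to consider $\kappa^i\zeta D^\alpha L_{r\gamma}y_{i'}$, with
$\zeta=\zeta_{ii'}^{r\gamma}$. Take $F_q$ and $h$ from Proposition
\ref{structure}(i) with $g=y_{i'}$, noting that
$|\alpha|+|\gamma|\leq s_{i'}$. Because $i'<i$, for every $q$
$$
\kappa^i\sqrt\lambda\,[y_{i'}]_{q,s_{i'}}\leq
\kappa^i\sqrt{\mu_q}\,[y_{i'}]_{q,s_{i'}}\leq\kappa\Gamma,\qquad
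\kappa^i|y_{i'}|_{s_{i'}}\leq|U|.
$$
The contribution to $\tilde F_q$ is $\kappa^i\zeta\mu_q^{-1/2}F_q$. For
$q=r$ we use $|\zeta|\mu_r^{-1/2}\leq K_1\sqrt\lambda$. For $q\neq r$ we
use $|\zeta|\mu_q^{-1/2}\leq K_1\sqrt{\mu_r}$ and the fact that the bound
for $F_q$ involves only $[\,\cdot\,]_{r,s}$ and $|\cdot|_s$. In both cases
the contribution is at most $N(\kappa\Gamma+|U|)$. The same is true of
$\kappa^i\zeta h$, as $|\zeta|\leq N\sqrt\lambda$. This proves \eqref{U}
and \eqref{Fh}.

Let $V=|U|^{p-2}U$. Since $p\geq2$,
$$
a_r^{ij}D_iV\cdot D_jU\geq|U|^{p-2}|\sigma_rDU|^2,\qquad
|\sigma_rDV|\leq(p-1)|U|^{p-2}|\sigma_rDU|.
$$
Integration by parts gives
\begin{multline*}
\int V\cdot L_rU\,dx=-\int a_r^{ij}D_iV\cdot D_jU\,dx\\
+\int\big(c_r-p^{-1}D_i(b_r^i-D_ja_r^{ij})\big)|U|^p\,dx.
\end{multline*}
Multiply \eqref{U} by $V$, integrate in $x$, and use \eqref{Fh}. We obtain
\begin{multline*}
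\frac1p\frac d{dt}\int|U|^p\,dx\\
\leq\int|U|^{p-2}\big\{-(1-N_1\kappa)\Gamma^2
+N(\Gamma+|U|)(|U|+\phi)\big\}\,dx,
\end{multline*}
with $N_1\geq1$ independent of $\kappa$ and $\lambda$. Fix
$\kappa=1/(2N_1)$. By Young's inequality the right-hand side does not
exceed $N\int(|U|^p+\phi^p)\,dx$, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We keep Assumption \ref{A3} until the last step. Let $\chi_r$ be the
$1$-periodic function on $\bR$ that equals $d_1$ on $[(r-1)/d_1,r/d_1)$ and
vanishes on the rest of $[0,1)$. Its mean value is $1$. As in \cite{GK03}
and \cite{GK05}, the solution of
\begin{equation}\label{osc}
D_tw=\sum_r\chi_r(t/\delta)(L_rw+f_r),\qquad w(0)=u_0,
\end{equation}
coincides with $u_n$ on $T_n$.

It is convenient to absorb the free terms into linear operators. On the
space $W^\infty_p\times\bR$ define
$$
\bL_\gamma(g,\beta)=(L_\gamma g+\beta f_\gamma,\,0).
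$$
By \eqref{words}, $\bL_{r\gamma}=[\bL_r,\bL_\gamma]$. By Jacobi's identity
and induction on $|\gamma|$, every $[\bL_\gamma,\bL_{\gamma'}]$ is a linear
combination, with universal coefficients, of the $\bL_{\gamma''}$ with
$|\gamma''|=|\gamma|+|\gamma'|$.

For $\theta\in\bR$ and $\lambda\in[0,1]$ put
\begin{equation}\label{start}
\begin{gathered}
\mu_r(\theta,\lambda)=(1-\lambda)\chi_r(\theta)+\lambda,\qquad
\psi_r(\theta)=\int_0^\theta(1-\chi_r(\theta'))\,d\theta',\\
H_0=\sum_r\mu_r\bL_r,\qquad G_0=\sum_r\psi_r\bL_r .
\end{gathered}
\end{equation}
Thus $H_0$ corresponds to \eqref{osc} for $\lambda=0$ and to \eqref{cauchy}
for $\lambda=1$. Denote by $\langle\,\cdot\,\rangle$ the mean over
$\theta\in[0,1]$, and for $j=0,1,\dots$ define recursively
\begin{equation}\label{recursion}
\begin{gathered}
M_j=\sum_{i=0}^j[G_i,H_{j-i}],\qquad
H_{j+1}(\lambda)=\int_0^\lambda\langle M_j\rangle(\lambda')\,d\lambda',\\
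G_{j+1}(\theta,\lambda)=\int_0^\theta
\big(\langle M_j\rangle(\lambda)-M_j(\theta',\lambda)\big)\,d\theta' .
\end{gathered}
\end{equation}

\begin{lemma}\label{GH}
The operators $H_j$ and $G_j$ are linear combinations of the $\bL_\gamma$
with $|\gamma|=j+1$, and $M_j$ is a linear combination of the
$\bL_{r\gamma}$ with $|\gamma|=j+1$. The coefficients are polynomials in
$\lambda$, are bounded and $1$-periodic in $\theta$, and are determined by
$d_1$ and $j$. They can be chosen so that, with $N=N(d_1,j)$:

(i) the coefficients of $G_j$ are Lipschitz continuous in $\theta$ and
vanish at integer $\theta$;

(ii) for $j\geq1$ the coefficients of $H_j$ do not depend on $\theta$ and
are bounded by $N\lambda$;

(iii) the coefficient of $\bL_{r\gamma}$ in $M_j$ is bounded by $N\mu_r$.

Moreover, with $M_{-1}=0$, for almost all $\theta$
\begin{equation}\label{homological}
\partial_\lambda H_j-\partial_\theta G_j=M_{j-1},\qquad j\geq0.
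\end{equation}
\end{lemma}

\begin{proof}
Everything except (iii) follows from the definitions by induction on $j$.
One only has to note that $G_j$ is the primitive of a periodic function
with zero mean. As for (iii), the terms of $M_j$ with $i<j$ have
coefficients bounded by $N\lambda\leq N\mu_r$, by (ii). The remaining term
is $[G_j,H_0]=-\sum_r\mu_r[\bL_r,G_j]$.
\end{proof}

From now on all these objects are evaluated at $\theta=t/\delta$. For
$j\geq0$ define functions $\bw_j(t,\lambda)$ and $\brho_j(t,\lambda)$, with
values in $W^\infty_p\times\bR$, by
\begin{align}
D_t\bw_j&=\sum_{i=0}^jH_i\bw_{j-i},\label{w}\\
D_t\brho_j&=\sum_{i=0}^j(H_i\brho_{j-i}+M_i\bw_{j-i}),\label{rho}
\end{align}
with $\bw_0(0)=(u_0,1)$ and all other initial values equal to zero. The
second components do not change in time, so
$$
\bw_0=(w_0,1),\qquad\bw_j=(w_j,0)\quad(j\geq1),\qquad\brho_j=(\rho_j,0).
$$
The equations are solved one after another by Theorem \ref{solv}, each with
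the operator $\sum_r\mu_rL_r$. By Assumption \ref{A3} that theorem applies
for every $s$, so all $w_j$ and $\rho_j$ are regular. Applying its estimate
to differences and difference quotients in $\lambda$, we see that they are
continuously differentiable in $\lambda\in[0,1]$ in every $W^s_p$, and that
\eqref{w} may be differentiated in $\lambda$.

For $\lambda=0$ we have $w_0=w$, and $w_j=0$ for $j\geq1$ by Lemma
\ref{GH}(ii). For $\lambda=1$ system \eqref{w} does not contain $\delta$,
and $w_0=u$. Hence the functions
$$
u^{(j)}(t):=w_j(t,1)
$$
do not depend on $n$.

\begin{proposition}\label{exact}
For $t\in T_n$,
\begin{equation}\label{formula}
u_n(t)=u(t)+\sum_{j=1}^k\delta^ju^{(j)}(t)
+\delta^{k+1}\int_0^1\rho_k(t,\lambda)\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Introduce the formal power series $H=\sum_{j\geq0}z^jH_j$, and in the same
way $G$, $M$, $\bw$ and $\brho$. Then $M=[G,H]$, $D_t\bw=H\bw$ and
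$D_t\brho=H\brho+M\bw$. Since $\partial_\theta G=\delta D_tG$, relation
\eqref{homological} gives
\begin{equation}\label{key}
\partial_\lambda H-\delta D_tG-\delta[G,H]=(z-\delta)M.
\end{equation}
For $\mathbf y=\partial_\lambda\bw-\delta G\bw$ we therefore have
$$
D_t\mathbf y
=H\partial_\lambda\bw+(\partial_\lambda H-\delta D_tG-\delta GH)\bw
=H\mathbf y+(z-\delta)M\bw ,
$$
and $\mathbf y(0)=0$. The series $(z-\delta)\brho$ solves the same problem.
By the uniqueness in Theorem \ref{solv}, applied to one coefficient after
another, $\mathbf y=(z-\delta)\brho$. On $T_n$ we have $G=0$, and so, with
$\rho_{-1}=0$,
$$
\partial_\lambda w_j=\rho_{j-1}-\delta\rho_j .
$$
Multiply by $\delta^j$ and sum over $j=0,\dots,k$. The sum telescopes:
$$
\partial_\lambda\sum_{j=0}^k\delta^jw_j=-\delta^{k+1}\rho_k
\qquad\text{on }T_n.
$$
Integration over $\lambda\in[0,1]$ yields \eqref{formula}.
\end{proof}

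\begin{proposition}\label{estimate}
For $\lambda\in(0,1]$, $t\in[0,T]$ and $j=0,\dots,k$,
$$
\|w_j(t,\lambda)\|_{m+k+1-j,p}
+\sqrt\lambda\,\|\rho_j(t,\lambda)\|_{m+k-j,p}\leq N\cK .
$$
\end{proposition}

\begin{proof}
We apply Proposition \ref{energy} to the functions
$$
w_0,\dots,w_k,\ \sqrt\lambda\,\rho_0,\dots,\sqrt\lambda\,\rho_k,
$$
taken in this order. To $w_j$ we assign the index $m+k+1-j$, and to
$\sqrt\lambda\,\rho_j$ the index $m+k-j$.

For $i\geq1$ the operator $H_i$ consists of $\bL_{r\gamma}$ with
$|\gamma|=i$, and it connects unknowns whose indices differ by $i$. Its
coefficients are bounded by $N\lambda\leq N\sqrt{\lambda\mu_r}$. The
operator $\sqrt\lambda\,M_i$ consists of $\bL_{r\gamma}$ with
$|\gamma|=i+1\leq k+1$, and it connects unknowns whose indices differ by
$i+1$. Its coefficients are bounded by
$N\sqrt\lambda\,\mu_r\leq N\sqrt{\lambda\mu_r}$. So the system has the form
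\eqref{triangular}, and \eqref{coupling} holds.

The free terms come from the second component of $\bw_0$. In the equation
for $w_0$ the free term is $\sum_r\mu_rf_r$, and we put its derivatives up
to order $m+k+1$ into $h$. In the equation for any other unknown, with
index $s$ say, it is a linear combination of $f_{r\gamma}$ with
$s+|\gamma|=m+k+1$, whose coefficients are bounded by $N\sqrt\lambda$. By
Proposition \ref{structure}(ii), condition \eqref{forcing} holds with
$\phi=N\sum_q|f_q|_{m+2k+1}$. The assertion follows.
\end{proof}

Since $\int_0^1\lambda^{-1/2}\,d\lambda=2$, Propositions \ref{exact} and
\ref{estimate} prove Theorem \ref{main} under Assumption \ref{A3}.

To remove this assumption, take $\varepsilon\in(0,1]$, convolve the
coefficients, $u_0$ and $f_r$ with a standard nonnegative mollifier of
radius $\varepsilon$, and add $\varepsilon I$ to each $a_r$. Assumptions
\ref{A1}, \ref{A2} and \ref{A3} then hold, with $K+1$ in place of $K$, and
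$\cK$ does not increase. We mark the corresponding functions by
$\varepsilon$. They satisfy \eqref{expansion} and \eqref{bounds} uniformly
in $\varepsilon$.

By Theorem \ref{solv}, the solutions $u^\varepsilon$ and $w^\varepsilon$ of
the regularized problems \eqref{cauchy} and \eqref{osc} are bounded in
$W^{m+k+1}_p$. By the equations, their pairings with any
$\varphi\in C_0^\infty$ are Lipschitz continuous in $t$, uniformly in
$\varepsilon$. So every sequence $\varepsilon\to0$ has a subsequence along
which they converge weakly in $W^{m+k+1}_p$ for all $t$. The coefficients
and their first derivatives converge uniformly, and the data converge in
$L_p$. Hence the limits solve \eqref{cauchy} and \eqref{osc}. By
uniqueness, $u^\varepsilon(t)\to u(t)$ and $u_n^\varepsilon(t)\to u_n(t)$
weakly as $\varepsilon\to0$, for all $n$ and $t\in T_n$.

The functions $u^{(j)\varepsilon}$, $1\leq j\leq k$, are bounded in
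$W^{m+k+1-j}_p$. Their pairings with $\varphi$ are also uniformly Lipschitz
continuous. This follows from \eqref{w} with $\lambda=1$ and Proposition
\ref{structure} with $\alpha=0$, because $w^\varepsilon_{j-i}(t,1)$ is
bounded in $W^{i+1}_p$. Therefore along one sequence $\varepsilon\to0$,
which does not depend on $n$, they converge weakly for every $t$ to weakly
continuous $W^{m+k+1-j}_p$-valued functions $u^{(j)}$. Define $R_n^{(k)}$
by \eqref{expansion}. Norms are weakly lower semicontinuous, so
\eqref{bounds} passes to the limit. Theorem \ref{main} is proved.\qed

\begin{remark}
Put $\bL=\sum_r\bL_r$ and $B(\theta)=\int_0^\theta H_0(\theta',0)\,d\theta'$.
Then $G_0=\theta\bL-B$ and $B(1)=\bL$, so that
$$
H_1(1)=\frac12\int_0^1[\theta\bL-B,\bL+B']\,d\theta
=\frac12\int_0^1[B',B]\,d\theta=\frac12\sum_{r<q}[\bL_q,\bL_r].
$$
If $L_r=L_{d_1+1-r}$ and $f_r=f_{d_1+1-r}$ for all $r$, this sum vanishes
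and $u^{(1)}=0$. Strang's scheme is of this kind. By Theorem \ref{main}
with $k=1$, it has order two in $W^m_p$ as soon as $u_0\in W^{m+2}_p$,
$f_r\in W^{m+3}_p$ and the coefficients have $m+4$ bounded derivatives.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

In this section $c$ and $C$ are positive constants independent of $n$.

(i) For $\varphi$ supported in $[-3,3]$ we have
$\bS^{(1)}_t\varphi(x)=\varphi(x+t)$ and
$\bS^{(2)}_t\varphi(x)=\varphi(\ee^tx)$. If $u_0$ is supported in $[-1,1]$,
then all functions produced by \eqref{scheme} are supported in $[-2,2]$,
and one step takes $\varphi(x)$ to $\varphi(\ee^\delta x+\delta)$. Also
$u(t,x)=u_0(\ee^tx+\ee^t-1)$. Hence
$$
u(1,x)=u_0(\ee x+\ee-1),\qquad u_n(1,x)=u_0(\ee x+\ee-1-h(\delta)),
$$
where, for $0<\delta\leq1$,
$$
h(\delta)=(\ee-1)\Big(1-\frac{\delta}{\ee^\delta-1}\Big)
\geq\frac{(\ee-1)\delta}{2+\delta}\geq\frac\delta2 .
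$$
Fix a nonzero $\varphi\in C_0^\infty(-1,1)$, and take
$u_0(x)=\varphi(x/\eta)$ with $\eta=2^{-J-3}\delta$. Then
$h(2^{-j}\delta)\geq4\eta$ for $j\leq J$, so the support of $u(1)$ is
disjoint from that of every $u_{2^jn}(1)$. Consequently
$$
E_n\geq\|u(1)\|_{m,p}\geq c\,\eta^{1/p-m},\qquad
\|u_0\|_{m+s,p}\leq C\eta^{1/p-m-s},
$$
which proves (i).

(ii) Taking Fourier transforms we find
$$
\hat u(1,\xi)=\frac{1-\ee^{-\xi^2}}{\xi^2}\,\hat f_2(\xi),\qquad
\hat u_n(1,\xi)=\delta\,\frac{1-\ee^{-\xi^2}}{1-\ee^{-\delta\xi^2}}\,
\hat f_2(\xi).
$$
Thus the transform of $\sum_j\omega_ju_{2^jn}(1)-u(1)$ is
$\delta(1-\ee^{-\xi^2})\Psi(\delta\xi^2)\hat f_2(\xi)$, where
$$
\Psi(y)=\sum_{j=0}^J\frac{2^{-j}\omega_j}{1-\exp(-2^{-j}y)}-\frac1y,
\qquad y>0.
$$
As $y\to\infty$ the sum approaches its limit exponentially fast, whereas
$1/y$ does not. So $\Psi\not\equiv0$. Choose a real even Schwartz function
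$\varphi$ with $\hat\varphi\in C_0^\infty(\bR\setminus\{0\})$ and
$\Psi(\xi^2)\hat\varphi(\xi)\not\equiv0$, and take
$f_2(x)=\varphi(x/\sqrt\delta)$. The error then equals
$\delta\varphi_n(x/\sqrt\delta)$, where
$$
\hat\varphi_n(\xi)=(1-\ee^{-n\xi^2})\Psi(\xi^2)\hat\varphi(\xi).
$$
The functions $\varphi_n$ converge in the Schwartz space to a nonzero
limit. Hence for large $n$
$$
E_n\geq c\,\delta^{1+(1/p-m)/2},\qquad
\|f_2\|_{m+s,p}\leq C\delta^{(1/p-m-s)/2},
$$
and (ii) follows.\qed

\section{Time dependent coefficients}\label{sec-time}

Now let $L_r=L_r(t)$ and $f_r=f_r(t)$ in \eqref{cauchy}. We consider the
two schemes of \cite[Section 5]{GK05}. In both, $u_n(t_{i+1})$ is obtained
from $u_n(t_i)$ by solving $d_1$ equations in succession. The $r$th of them
is
\begin{equation}\label{first}
D_tv=d_1\big(L_r(t)v+f_r(t)\big)\quad\text{on }
\big[t_i+\tfrac{r-1}{d_1}\delta,\ t_i+\tfrac r{d_1}\delta\big]
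\end{equation}
in the first scheme, and
\begin{equation}\label{second}
D_tv=L_r(t_{i+1})v+f_r(t_{i+1})\quad\text{on }[0,\delta]
\end{equation}
in the second.

\begin{assumption}\label{A4}
The coefficients and the free terms are defined for all $t\in\bR$, and the
matrices $a_r(t,x)$ are symmetric and nonnegative. The derivatives
$D_t^sD^\alpha$ of the coefficients are bounded by $K$ for
$2s+|\alpha|\leq\max\{m+2k+2,4\}$, and
$$
\cK':=\|u_0\|_{m+k+1,p}+\sum_r\sum_{s=0}^{k+1}\sup_{t\in\bR}
\|D_t^sf_r(t)\|_{m+2k+2-2s,p}<\infty .
$$
\end{assumption}

Theorem 5.1 of \cite{GK05} requires $m+4k+4$ derivatives, counted in the
same way, but only on $[0,T]$. In this one respect Assumption \ref{A4} is
more restrictive: the $a_r$ must extend beyond $[0,T]$ as smooth
nonnegative matrices. We use this to bound $D_t\sigma_r$.

\begin{theorem}\label{time}
Let Assumption \ref{A4} hold, and let $u_n$ be defined by \eqref{first} or
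by \eqref{second}. Then the conclusions of Theorems \ref{main} and
\ref{accel} hold with $\cK'$ in place of $\cK$.
\end{theorem}

\begin{proof}
Denote the time argument of the data by $\tau$, and the derivative of the
coefficients of an operator in $\tau$ by a dot. We may mollify the data in
$(\tau,x)$ and add $\varepsilon I$ to $a_r$, since the passage to the limit
is the same as in Section \ref{sec-proof}.

Following \cite{GK05}, we introduce a clock with index $0$. For
\eqref{first} keep $\chi_1,\dots,\chi_{d_1}$ and put $\chi_0=1$. For
\eqref{second} let $\chi_r$, $r=0,\dots,d_1$, be $1$-periodic, equal to
$d_1+1$ on $[r/(d_1+1),(r+1)/(d_1+1))$ and to zero on the rest of $[0,1)$.
Define $\mu_r$ and $\psi_r$ by \eqref{start}, also for $r=0$, and put
$$
\tau(t,\lambda)=\int_0^t\mu_0(t'/\delta,\lambda)\,dt'.
$$
Then $\tau(t,1)=t$, $D_t\tau=\mu_0$ and $\partial_\lambda\tau=\delta\psi_0$.
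On $T_n$ the approximation $u_n$ coincides with the solution of
\eqref{osc} in which the data are taken at $\tau(t,0)$.

Set $L_0=-D_\tau$, $f_0=0$, and allow the letter $0$ in \eqref{words}. For
$|\gamma|\geq2$ the operator $L_\gamma$ contains no differentiation in
$\tau$. On functions of $\tau$ with values in $W^\infty_p\times\bR$ let
$\bL_0=-D_\tau$, and let the other $\bL_\gamma$ act as before for each
$\tau$. Again $\bL_{r\gamma}=[\bL_r,\bL_\gamma]$. Define $H_j$, $G_j$,
$M_j$ by \eqref{start} and \eqref{recursion}, with the sums in
\eqref{start} starting from $r=0$. Lemma \ref{GH} remains true, with the
same proof.

\emph{The formula for the remainder.} Write $H=H'-\mu_0D_\tau$ and
$G=G'-\psi_0D_\tau$. The coefficients of the series $H'$, $G'$ and
$$
M=[G,H]=[G',H']-\psi_0\dot H'+\mu_0\dot G'
$$
act for each $\tau$ separately, and
$\partial_\lambda H'-\partial_\theta G'=zM$ by \eqref{homological}. Let
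$\bar H,\bar G,\bar M$ be obtained from $H',G',M$ by the substitution
$\theta=t/\delta$, $\tau=\tau(t,\lambda)$. By the chain rule, with the same
substitution in the middle expression,
\begin{align*}
\partial_\lambda\bar H-\delta D_t\bar G-\delta[\bar G,\bar H]
&=zM+\delta\psi_0\dot H'-\delta\mu_0\dot G'-\delta[G',H']\\
&=(z-\delta)\bar M .
\end{align*}
This is \eqref{key} for the barred series. Define $w_j$ and $\rho_j$ by
\eqref{w} and \eqref{rho} with $\bar H_i,\bar M_i$ in place of $H_i,M_i$.
As $\tau(t,1)=t$, the functions $u^{(j)}=w_j(\cdot,1)$ do not depend on
$n$, and the proof of Proposition \ref{exact} gives \eqref{formula}.

\emph{The commutators.} Put $l=\max\{m+2k+2,4\}$, and count $D_\tau$ as two
derivatives in the definition of $\cP_e$. Add to $\cZ_r$ the operator
$$
Y_{r0}=(D_\tau a_r^{ij})D_{ij}\in\cD^{2,2},\qquad |Y_{r0}|=2,
$$
and admit it in the definition of $\cI_r^{s,e}$ only for $e\geq2$. The
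matrices $a_r$ are nonnegative on $\bR^{d+1}$, with second derivatives in
$(\tau,x)$ bounded by $K$. So \eqref{sigma} also holds with $D_\tau$ in
place of $D_\nu$, and Lemma \ref{root} holds for $Y_{r0}$. The inclusions
\eqref{ideal} are unaffected.

Let $\cJ_0^{s,e}$ consist of sums of operators of kind (a) only. Then Lemma
\ref{algebra} holds for $r=0,\dots,d_1$ and all words $\gamma$. Indeed, for
$e=1$ the new commutators are $0$ and $\pm\dot L_q\in\cI_q^{2,2}$. For the
induction step, note that $[L_0,P]=-\dot P\in\cD^{s,e+2}$ if
$P\in\cD^{s,e}$. Hence, for the two kinds of terms in $\cJ_{r'}^{s,e}$,
\begin{gather*}
[L_0,\cI_q^{s-1,e+1}]\subset\cD^{s-1,e+3}\subset\cI_q^{s,e+2},\\
[L_0,P_1P_2]=-\dot P_1P_2-P_1\dot P_2\in\cI_{q'}^{s,e+2}+\cI_q^{s,e+2}.
\end{gather*}
Thus $[L_0,\cJ_{r'}^{s,e}]\subset\cJ_0^{s+1,e+1}$. The proof of Proposition
\ref{structure}(i) now applies for each $\tau$. For $r=0$ there are no
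products $ZP$ in \eqref{normal}, so in that case all $F_q$ vanish and $h$
obeys the stated bound.

\emph{The estimate.} The proof of Proposition \ref{energy} never
differentiates the coefficients in time. It therefore applies when they are
taken at $\tau(t,\lambda)$. Terms $\zeta L_{0\gamma}y_{i'}$ with
$|\zeta|\leq K_1\sqrt{\lambda\mu_0}$ may be added to \eqref{triangular},
because they contribute only to $\tilde h$. Finally, $f_{r\gamma}$ is a
linear combination of functions obtained by applying $|\gamma|$ of the
operators $L_0,\dots,L_{d_1}$ to some $f_q$. Hence
$$
\sup_\tau\|f_{r\gamma}(\tau)\|_{m+k+1-|\gamma|,p}\leq N\cK',
\qquad1\leq|\gamma|\leq k+1,
$$
and \eqref{forcing} holds with $F_q=0$ and
$\sup_t\|\phi(t)\|_{0,p}\leq N\cK'$. This gives Proposition \ref{estimate}
with $\cK'$ in place of $\cK$. Together with \eqref{formula} it yields
\eqref{expansion} and \eqref{bounds}, and \eqref{accel-est} follows as
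before.
\end{proof}

\end{document}
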